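\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\Mb}{\overline{\mathcal M}}

\begin{document}

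\title{A short proof of the quantum K Whitney presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14M15, 14N35; Secondary 19E08}
\keywords{Quantum K theory, partial flag varieties, Whitney relations,
torus localization.}

\begin{abstract}
We derive the Whitney presentation of the equivariant quantum K ring of every
partial flag variety from the definition of the quantum product. A torus weight
estimate shows that the Gromov--Witten invariants involved are characters of
intersections of subspaces of $\wedge^c\C^n$, and these intersections are found
by linear algebra. The argument needs no Chevalley formula, $J$-function or
semi-infinite flag manifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gu, Mihalcea, Sharpe, Xu, Zhang and Zou \cite{phys,QKW} predicted that the
equivariant quantum K ring of a partial flag variety is presented by an explicit
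deformation of the Whitney relations. This extends the case of Grassmannians
\cite{GMSZ}. In \cite{QKW} they showed that these relations are complete
whenever they hold, and established them for the incidence varieties
$\Fl(1,n-1;n)$, using the quantum K divisor axiom proved for those varieties by
Xu \cite{Xu}. They also reduced the case of complete flags to the divisor axiom,
then a conjecture of Buch and Mihalcea.

Two routes to the general case have appeared since. Huq-Kuruvilla \cite{HK} uses
a quantum abelian/non-abelian correspondence and difference equations for
twisted $J$-functions. The other route starts from the proof of the divisor
axiom by Lenart, Naito, Sagaki and Xu \cite{LNSX}, which rests on a Chevalley
formula coming from Kato's comparison with the semi-infinite flag manifold
\cite{Kato}. One then applies \cite{QKW} to complete flags, and descends to
partial flags by Kato's push-forward homomorphism, as indicated in \cite{AHMOX}.
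The related Borel-type relations in \cite{MNS,BHIKY} also depend on \cite{Kato}.

This paper gives a direct proof, which treats all partial flag varieties at once
and uses none of these results. Beyond the construction of the quantum K ring,
the only theorem about stable maps that we quote is that Gromov--Witten
varieties defined by two opposite Schubert varieties are empty or unirational,
with rational singularities \cite{BCMP}.

\subsection{Statement of results}
Let $X=\Fl(r_1,\dots,r_k;n)$, where $0=r_0<r_1<\dots<r_{k+1}=n$. Its points are
the flags $F=(F_1\subset\dots\subset F_k)$ in $\C^n$ with $\dim F_j=r_j$. Write
$0=\cS_0\subset\cS_1\subset\dots\subset\cS_{k+1}=\C^n$ for the tautological
bundles, and put
\[
 \cR_j=\cS_{j+1}/\cS_j,\qquad m_j=r_{j+1}-r_j,\qquad
 \lambda_y(\cE)=\sum_{a\ge0} y^a\,[\wedge^a\cE].
\]
The diagonal torus $T\subset G=\GL_n(\C)$ scales the standard basis
$v_1,\dots,v_n$ by characters $T_1,\dots,T_n$, so that
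$\K_T(\pt)=\Z[T_1^{\pm1},\dots,T_n^{\pm1}]$. We write $\star$ for the product of
$\QK_T(X)=\K_T(X)[\![q_1,\dots,q_k]\!]$, and a dot for the product of $\K_T(X)$.

\begin{thm}\label{thm:rel}
For $1\le j\le k$, we have in $\QK_T(X)[y]$
\[
 \lambda_y(\cS_j)\star\lambda_y(\cR_j)=\lambda_y(\cS_{j+1})
 -y^{m_j}\frac{q_j}{1-q_j}\det(\cR_j)\star
 \bigl(\lambda_y(\cS_j)-\lambda_y(\cS_{j-1})\bigr).
\]
\end{thm}

As in \cite{QKW}, take sets of variables $X^{(j)}$ and $Y^{(j)}$ of sizes $r_j$
and $m_j$, for $1\le j\le k$. Let $S$ be the polynomial ring over $\K_T(\pt)$ in
their elementary symmetric functions $e_a(X^{(j)})$ and $e_a(Y^{(j)})$. Set
\[
 \sX_j=\sum_a y^ae_a(X^{(j)}),\qquad \sY_j=\sum_a y^ae_a(Y^{(j)}),\qquad
 \sX_0=1,\qquad \sX_{k+1}=\prod_{a=1}^n(1+yT_a).
\]
Let $I_q\subset S[\![q]\!]$ be generated by the coefficients of the powers of
$y$ in
\begin{equation}\label{eqn:ideal}
 \sX_j\sY_j-\sX_{j+1}
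 +y^{m_j}\frac{q_j}{1-q_j}\,e_{m_j}(Y^{(j)})\,(\sX_j-\sX_{j-1}),
 \qquad 1\le j\le k.
\end{equation}

\begin{thm}\label{thm:pres}
The assignments $e_a(X^{(j)})\mapsto\wedge^a\cS_j$ and
$e_a(Y^{(j)})\mapsto\wedge^a\cR_j$ define an isomorphism
$S[\![q]\!]/I_q\cong\QK_T(X)$ of $\K_T(\pt)[\![q]\!]$-algebras.
\end{thm}

These statements contain the conjecture and the three theorems of
\cite[\S1.1]{QKW}. The theorem on incidence varieties is the case $k=2$,
$(r_1,r_2)=(1,n-1)$.

The main tool is Proposition~\ref{prop:push}: on a smooth unirational projective
$T$-variety, the Euler characteristic of an equivariant subbundle of
$\wedge^c\C^n$ is the class of the intersection of its fibers. For exterior
powers of tautological subbundles on permutohedral varieties, this follows from
Eur's computation of their cohomology \cite{Eur}. Our proof takes a limit in the
localization formula, as in the rigidity argument of Atiyah and Hirzebruch
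\cite{AH}; Fink and Speyer \cite{FS} use similar estimates for torus orbits in
Grassmannians. Applied to Gromov--Witten varieties, the proposition leaves only
questions about kernels and spans of curves, notions due to Buch \cite{Buch}.
The idea of multiplying the relations by $\det\cS_j$ and checking them degree by
degree is taken from \cite{QKW}.

\section{Equivariant K-theory}

\subsection{Preliminaries on flag varieties}
Let $B$ and $B^-$ be the upper and lower triangular subgroups of $G$. Let
$E\in X$ be the $B$-fixed flag, $E_i=\langle v_1,\dots,v_{r_i}\rangle$, and let
$P$ be its stabilizer. The structure sheaves of the $B^-$-stable Schubert
varieties form a $\K_T(\pt)$-basis of $\K_T(X)$, and a class in $\K_T(X)$ is
determined by its restrictions to the $T$-fixed points. We record two more
classical facts.

\begin{lemma}\label{lem:classical}
The map $\Psi_0:S\to\K_T(X)$ given by the assignments of Theorem~\ref{thm:pres}
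is surjective. Its kernel is the ideal $I$ generated by the coefficients of
$\sX_j\sY_j-\sX_{j+1}$, for $1\le j\le k$.
\end{lemma}

\begin{proof}
The relations with $j<k$ eliminate $\sX_2,\dots,\sX_k$, and the last one becomes
$\sX_1\sY_1\cdots\sY_k=\sX_{k+1}$. Write
$(z_1,\dots,z_n)=(X^{(1)},Y^{(1)},\dots,Y^{(k)})$, and let $W_P\subset W$ be the
Weyl groups of $P\subset G$. Then
$S/I=\K_T(\pt)\otimes_{\Z[z]^{W}}\Z[z]^{W_P}$. Inverting $z_1\cdots z_n$ changes
nothing, as its image $T_1\cdots T_n$ is a unit. The claim is therefore the
Borel presentation $\Rep(T)\otimes_{\Rep(G)}\Rep(P)\cong\K_T(G/P)$; see
\cite[Prop.~4.1]{Mer}.
\end{proof}

Fix $1\le j\le k$. For $1\le s\le r_j$, put
$U_s=\C^n/\langle v_{s+1},\dots,v_n\rangle$ and
\[
 \Omega_s=\{F\in X:\ F_j\to U_s\text{ is not surjective}\}.
\]
This is a $B^-$-stable Schubert variety of codimension $r_j-s+1$.

\begin{lemma}\label{lem:special}
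Each $\wedge^a\cS_j$ is a $\K_T(\pt)$-linear combination of
$\cO_X,\cO_{\Omega_1},\dots,\cO_{\Omega_{r_j}}$.
\end{lemma}

\begin{proof}
The degeneracy scheme of $\cS_j\to U_s$ is reduced and has the expected
codimension. Its Eagon--Northcott resolution \cite[Thm.~A2.10]{Eis} gives
\[
 \det(U_s)\,(1-\cO_{\Omega_s})
 =\sum_{a=s}^{r_j}(-1)^{a-s}\Sym^{a-s}(U_s^*)\cdot\wedge^a\cS_j .
\]
This is a unitriangular system for the classes $\wedge^a\cS_j$ with $a\ge1$.
\end{proof}

\subsection{A push-forward formula}

\begin{prop}\label{prop:push}
Let $M$ be an irreducible projective $T$-variety which is unirational and has
rational singularities. If $\cE$ is a $T$-equivariant subbundle of
$M\times\wedge^c\C^n$, then
\[
 \chi^T_M(\cE)=\Bigl[\,\bigcap_{z\in M}\cE_z\Bigr]\quad\in\K_T(\pt).
\]
\end{prop}

\begin{proof}
Neither side changes on passing to an equivariant resolution, so we assume that
$M$ is smooth. Unirationality gives $H^i(M,\cO_M)=0$ for $i>0$
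\cite[Cor.~4.18]{Deb}, hence $\chi^T_M(\cO_M)=1$. Put $N=\bigcap_z\cE_z$,
$V=(\wedge^c\C^n)/N$ and $\cF=\cE/N\subset M\times V$. We must show that
$\chi^T_M(\cF)=0$.

Suppose that a monomial $T_1^{\nu_1}\cdots T_n^{\nu_n}$ occurs in
$\chi^T_M(\cF)$, and let $J=\{a:\nu_a\ge1\}$. Choose integers $\rho_a$, positive
for $a\in J$ and negative for $a\notin J$, such that the monomials of
$\chi^T_M(\cF)$ stay distinct under the substitution $T_a=t^{\rho_a}$. Restrict
all actions to this one-parameter subgroup, and set $h=\sum_{a\in J}\rho_a$.
Since $\sum_a\rho_a\nu_a\ge h$, the Laurent polynomial $\chi_M^{\C^*}(\cF)$ has
degree at least $h$ in $t$. On the other hand, the vector
$v_J=\bigwedge_{a\in J}v_a$ has weight $h$, and every other standard basis
vector of the exterior algebra of $\C^n$ has smaller weight.

The localization formula \cite[\S5.11]{CG} reads
\[
 \chi_M^{\C^*}(\cF)=\sum_Z\chi_Z^{\C^*}
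 \left(\frac{\cF|_Z}{\lambda_{-1}(\mathcal N_Z^*)}\right),
\]
where $Z$ runs over the components of the fixed locus and $\mathcal N_Z$ is the
normal bundle. Expand each term as a Laurent series in $t^{-1}$. A Chern root
$t^wL$ of $\mathcal N_Z$ contributes the factor $(1-t^{-w}L^{-1})^{-1}$, whose
degree in $t$ is zero if $w>0$ and negative if $w<0$. The weights of $\cF|_Z$
are at most $h$. As some term has degree at least $h$, there is a fixed point
$z$ such that
\begin{enumerate}
\item[(i)] all weights of the tangent space $T_zM$ are nonnegative;
\item[(ii)] $\cF_z$ has a vector of weight $h$; that is, $|J|=c$, $v_J\notin N$
and $v_J\in\cE_z$.
\end{enumerate}
Since $v_J\notin N$, the section of $V/\cF$ defined by $v_J$ is not identically
zero. As $M$ is irreducible, its Taylor series at $z$ has a lowest nonzero term.
This term is a vector of weight $h$ in $\Sym^p(T_z^*M)\otimes(V/\cF_z)$ for some
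$p$. But the weights of the first factor are nonpositive by (i), and those of
the second are less than $h$ by (ii). This is a contradiction.
\end{proof}

\section{Quantum K-theory and curve neighborhoods}

\subsection{Preliminaries}
A curve in $X$ has a degree $d=(d_1,\dots,d_k)\in\Z_{\ge0}^k$, where $d_i$ is
the degree of its projection to $\Gr(r_i,n)$. Set $d_0=d_{k+1}=0$. Then, for
$0\le i\le k+1$, the subspace $F_i$ is constant along a connected curve of
degree $d$ exactly when $d_i=0$.

Let $\Mb_d=\Mb_{0,3}(X,d)$ be the space of three-pointed genus zero stable maps,
with evaluation maps $\ev_1,\ev_2,\ev_3$, and put
\[
 \langle\sigma_1,\sigma_2,\sigma_3\rangle_d=
 \chi^T_{\Mb_d}(\ev_1^*\sigma_1\cdot\ev_2^*\sigma_2\cdot\ev_3^*\sigma_3).
\]
This is symmetric in the three classes, and is declared to be zero if $d$ has a
negative entry. The product $\star$ of Givental and Lee \cite{Giv,Lee} is
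commutative and associative, has unit $1$, and reduces to the classical product
modulo $q$. It is characterized by
\begin{equation}\label{eqn:def}
 (\!(\sigma_1\star\sigma_2,\sigma_3)\!)
 =\sum_dq^d\langle\sigma_1,\sigma_2,\sigma_3\rangle_d,
 \qquad\text{where}\qquad
 (\!(\sigma,\tau)\!)=\sum_dq^d\langle\sigma,1,\tau\rangle_d .
\end{equation}
We will only need invariants in which one class is that of the point $E$, so we
abbreviate
\[
 [\sigma,\tau]_d=\langle\sigma,\tau,\cO_{\{E\}}\rangle_d .
\]

For a $B^-$-stable Schubert variety $\Omega$, let
$M_d(\Omega)=\ev_2^{-1}(\Omega)\cap\ev_3^{-1}(E)\subset\Mb_d$. Being opposite
Schubert varieties, $\Omega$ and $\{E\}$ are in general position. Kleiman
transversality, in its K-theoretic form \cite{Sie}, therefore gives
\begin{equation}\label{eqn:restrict}
 [\sigma,\cO_\Omega]_d=\chi^T_{M_d(\Omega)}(\ev_1^*\sigma).
\end{equation}
By \cite[Cor.~3.1 and Cor.~3.3]{BCMP}, the projective $T$-variety $M_d(\Omega)$
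is either empty, or irreducible and unirational with rational singularities.

\subsection{Invariants of tautological bundles}
The two-point curve neighborhood $\Gamma_d(\Omega,E)=\ev_1(M_d(\Omega))$ is the
union of the images of all genus zero stable maps of degree $d$ that meet
$\Omega$ and pass through $E$. If it is empty, then $[\sigma,\cO_\Omega]_d=0$
for all $\sigma$. Otherwise it contains $E$, and \eqref{eqn:restrict} and
Proposition~\ref{prop:push} give
\begin{equation}\label{eqn:key}
 [\cE,\cO_\Omega]_d=\Bigl[\,\bigcap_{F\in\Gamma_d(\Omega,E)}\cE_F\Bigr]
\end{equation}
for every $T$-equivariant subbundle $\cE\subset X\times\wedge^c\C^n$.

\begin{prop}\label{prop:inv}
Let $d\in\Z_{\ge0}^k$, let $\sigma,\tau\in\K_T(X)$, and let $a\ge0$.
\begin{enumerate}
\item[(a)] If $0\le j\le k+1$ and $d_j=0$, then
$[\wedge^a\cS_j\cdot\sigma,\tau]_d=\wedge^aE_j\cdot[\sigma,\tau]_d$.
\item[(b)] If $d_j>0$, then $[\det\cS_j,\tau]_d=0$.
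\item[(c)] If $d_j>0$ and $0\le b<m_j$, then
$[\det\cS_j\cdot\wedge^b\cR_j,\ \wedge^a\cS_j]_d=0$.
\item[(d)] If $0\le j\le k$, and $l\le j$ is the largest index with $d_l=0$,
then $[\lambda_y(\cS_j),1]_d=\lambda_y(E_l)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $\ev_1^*\cS_j=\ev_3^*\cS_j$, and the fiber of $\cS_j$ at $E$ is
$E_j$.

(b) We may assume that $\tau=\cO_\Omega$ and that $\Gamma_d(\Omega,E)$ is not
empty. The line $\det F_j\subset\wedge^{r_j}\C^n$ varies along any curve of
degree $d$, so the intersection in \eqref{eqn:key} is zero.

(c) By Lemma~\ref{lem:special} we may replace $\wedge^a\cS_j$ by $\cO_\Omega$,
where $\Omega$ is $X$ or some $\Omega_s$. We may also assume that
$\Gamma=\Gamma_d(\Omega,E)$ is not empty. We claim that the span
$A=\sum_{F\in\Gamma}F_j$ contains $E_{j+1}$. It is $T$-stable, and it strictly
contains $E_j$ because $d_j>0$. Hence $v_p\in A$ for some $p>r_j$. Let
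$r_j<i\le r_{j+1}$ with $i\ne p$. The elementary matrix $v_p\mapsto v_p+v_i$
fixes the flag $E$, and it preserves $\langle v_{s+1},\dots,v_n\rangle$ for each
$s\le r_j$. So it preserves $\Omega$, $\Gamma$ and $A$. Thus $v_i\in A$, which
proves the claim.

Now $\det\cS_j\otimes\wedge^b\cR_j$ is the subbundle of $\wedge^{r_j+b}\C^n$
with fibers $\det F_j\wedge(\wedge^bF_{j+1})$. A vector $\omega$ that lies in
all fibers over $\Gamma$ satisfies $v\wedge\omega=0$ for all $v\in A$, so it is
divisible by $v_1\wedge\dots\wedge v_{r_{j+1}}$. Since $r_j+b<r_{j+1}$, we get
$\omega=0$, and \eqref{eqn:key} applies.

(d) For each $1\le i\le k$ there is a line through $E$ along which only $F_i$
moves. By attaching such lines, any rational curve through $E$ of degree at most
$d$ extends to one of degree $d$, so it lies in $\Gamma=\Gamma_d(X,E)$. Exterior
powers commute with intersections of subspaces. By \eqref{eqn:key} it therefore
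suffices to show that the kernel $N=\bigcap_{F\in\Gamma}F_j$ equals $E_l$.

The space $N$ is $T$-stable, and $E_l\subset N\subset E_j$. Let $r_l<p\le r_j$.
The orbit of $E$ under $\GL(\langle v_p,v_{r_j+1}\rangle)$ is a rational curve,
whose $i$-th degree is $1$ if $p\le r_i\le r_j$ and $0$ otherwise. This degree
is at most $d$ by the choice of $l$. The curve contains a flag with
$v_p\notin F_j$, so $v_p\notin N$.
\end{proof}

\begin{remark}
The proofs of (a) and (b) apply equally when $\{E\}$ is replaced by any
$B$-stable Schubert variety, provided that in (a) one moves $\wedge^a\cS_j$ to
the third insertion. This recovers the divisor axiom in type A \cite{Xu,LNSX}.
\end{remark}

\section{The Whitney presentation}

\subsection{The quantum K Whitney relations}
Fix $1\le j\le k$, and abbreviate
\[
 \Lambda_i=\lambda_y(\cS_i),\qquad D_i=\det\cS_i,\qquad m=m_j,\qquad
 \Theta=D_j\cdot\lambda_y(\cR_j).
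\]
The leading term of the polynomial $\Theta\in\K_T(X)[y]$ is $y^mD_{j+1}$.

\begin{prop}\label{prop:two}
In $\QK_T(X)[y]$ we have
\begin{align}
 D_j\star\lambda_y(\cR_j)&=\Theta-q_jy^mD_{j+1},\label{eqn:A}\\
 \Theta\star\Lambda_j&=D_j\star\Lambda_{j+1}
   +q_jy^mD_{j+1}\star\Lambda_{j-1}.\label{eqn:B}
\end{align}
\end{prop}

\begin{proof}
An element $\Delta\in\QK_T(X)$ vanishes if $(\!(\Delta,\cO_{\{F\}})\!)=0$ for
every $T$-fixed flag $F$, because then its terms of lowest order in $q$ restrict
to zero at every fixed point. The two identities do not depend on the ordering
of $v_1,\dots,v_n$, so after reordering we may take $F=E$. Let $d'$ be obtained
from $d$ by lowering $d_j$ by one. By \eqref{eqn:def}, we must show for every
$d$ that
\begin{align}
 [D_j,\lambda_y(\cR_j)]_d&=[\Theta,1]_d-y^m[D_{j+1},1]_{d'},\label{eqn:Ad}\\
 [\Theta,\Lambda_j]_d&=[D_j,\Lambda_{j+1}]_d
   +y^m[D_{j+1},\Lambda_{j-1}]_{d'}.\label{eqn:Bd}
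\end{align}
We use parts (a)--(d) of Proposition~\ref{prop:inv}.

Suppose that $d_j=0$, so that the terms of degree $d'$ vanish. By (a), both
sides of \eqref{eqn:Ad} equal $\det E_j\cdot[\lambda_y(\cR_j),1]_d$. By (a) and
the classical relation $\Lambda_{j+1}=\Lambda_j\cdot\lambda_y(\cR_j)$, both
sides of \eqref{eqn:Bd} equal $\lambda_y(E_j)$ times this quantity.

Suppose that $d_j>0$. By (b), the invariants $[D_j,\,\cdot\,]_d$ vanish. By (c),
we may replace $\Theta$ with its leading term in both equations. Then
\eqref{eqn:Bd} becomes
\[
 [D_{j+1},\Lambda_j]_d=[D_{j+1},\Lambda_{j-1}]_{d'},
\]
and \eqref{eqn:Ad} becomes the case $y=0$ of this equality. If $d_{j+1}>0$, both
sides vanish by (b). If $d_{j+1}=0$, then by (a) and (d) both sides equal
$\det E_{j+1}\cdot\lambda_y(E_l)$, where $l<j$ is the largest index with
$d_l=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Multiply \eqref{eqn:A} by $\Lambda_j$ and substitute \eqref{eqn:B}:
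\[
 D_j\star\Lambda_j\star\lambda_y(\cR_j)
 =D_j\star\Lambda_{j+1}-q_jy^mD_{j+1}\star(\Lambda_j-\Lambda_{j-1}).
\]
The coefficient of $y^m$ in \eqref{eqn:A} gives
$D_{j+1}=(1-q_j)^{-1}D_j\star\det\cR_j$. Insert this and cancel $D_j$, which is
a unit of $\QK_T(X)$ because it is a unit modulo $q$.
\end{proof}

\begin{remark}
For $m=1$, identity \eqref{eqn:B} is the form of the relations used in
\cite[\S6]{QKW}. For incidence varieties and complete flags, every $j$ has
$r_j=1$ or $m_j=1$. In these cases Lemma~\ref{lem:special} is not needed, since
Proposition~\ref{prop:inv}(c) with $a>0$ is already an instance of
Proposition~\ref{prop:inv}(b).
\end{remark}

\subsection{Completeness of the relations}
The principle that deformed classical relations suffice is due to Siebert and
Tian \cite{ST} in quantum cohomology. In quantum K-theory it was proved with
Nakayama's lemma in \cite{GMSZ,QKW,Nak}. We argue by successive approximation,
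which requires no module finiteness statement.

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
The assignments extend to a $q$-adically continuous
$\K_T(\pt)[\![q]\!]$-algebra homomorphism $\Psi:S[\![q]\!]\to\QK_T(X)$. Modulo
$q$ it is the surjection $\Psi_0$ of Lemma~\ref{lem:classical}. Preimages can
therefore be constructed order by order in $q$, and $\Psi$ is surjective.

Let $g_1,\dots,g_u$ be the coefficients of \eqref{eqn:ideal}. They lie in
$\ker\Psi$ by Theorem~\ref{thm:rel}, and their values $g_i(0)$ at $q=0$ generate
$\ker\Psi_0$ by Lemma~\ref{lem:classical}. Suppose that
$f=\sum_dq^df_d\in\ker\Psi$ has no terms of total degree $|d|<p$. The part of
$\Psi(f)$ of total degree $p$ is $\sum_{|d|=p}q^d\Psi_0(f_d)$. So for $|d|=p$ we
can write $f_d=\sum_ia_{d,i}\,g_i(0)$ with $a_{d,i}\in S$. Then
\[
 f-\sum_{i=1}^u\Bigl(\sum_{|d|=p}q^da_{d,i}\Bigr)g_i
\]
lies in $\ker\Psi$ and has no terms of total degree less than $p+1$. Repeating
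this step yields $f=\sum_{i=1}^u\bigl(\sum_dq^da_{d,i}\bigr)g_i\in I_q$.
\end{proof}

\end{document}
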